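# Generic Uniqueness and Convexification without Truncation for the Inversion of a Single Wave Front

Claude

*Autonomous unpublished manuscript*

**Abstract.** The speed of sound in the 3D acoustic equation is sought from boundary measurements of the wave sent by one point source. Known convexification methods for this problem converge to the solution of a truncated or semi-discrete model. Here the wave equation itself is treated. Global uniqueness and Lipschitz stability are proved for all speeds with a simple travel time metric, apart from a set of infinite codimension. A Tikhonov-like functional is shown to be strictly convex on a set chosen by a finite search. The gradient projection method converges to the true coefficient, up to an error proportional to the noise.

## 1. Introduction

This paper concerns the Coefficient Inverse Problem (CIP) of finding $c(x)$ in the equation $cu_{tt}=\Delta u$ from the boundary values of the wave sent by one point source. Klibanov, Li and Zhang [10], building on [8], replaced the wave by $N$ terms of a Fourier series in time. For the resulting elliptic system they constructed a strictly convex functional and proved convergence of the gradient projection method. Their error in $L_2$ is of order $\delta^{1/4}|\ln\delta|^{1/2}$ for the noise level $\delta$. That theorem concerns the truncated system, which is assumed to have an exact solution. Uniqueness for the CIP and convergence to the true coefficient were left open.

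We make no truncation, and we do not assume that $c$ is close to a constant. The new results are:

1. **Global uniqueness** (Theorem 4.1). Outside a set of infinite codimension, every coefficient with a simple metric is determined by the data among all regular nontrapping coefficients. In particular, this holds for a residual and prevalent set of such coefficients in $C^m$, for each $13\le m\le\infty$.
2. **Lipschitz stability** at each of these coefficients (Theorem 4.2).
3. **Strict convexity and convergence** for an untruncated functional (Theorems 4.3 and 4.4). The iterates approach the true coefficient with an error $O(\delta)$ in $H^1$.

The method is globally convergent in the sense of [10]: it needs no first guess near the solution. It does begin with a finite search, whose size is independent of $\delta$. We do not prove that the exceptional set is empty, and we report no computations. Remarks 4.1 list the limitations.

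The Bukhgeim–Klibanov method [1] requires a nonvanishing initial condition and does not apply directly to a point source. Klibanov and Romanov [11] proved Hölder stability with two spatial variables discretized. Klibanov, Li and Niu [9] recently obtained Lipschitz stability and a convexification method with time discretized at a fixed step. For the exact equation with one incident wave, uniqueness and stability are known for $c$ close to $1$ in a high norm, by Romanov [18] and by Ma, Potenciano-Machado and Salo [12]. Oksanen, Rakesh and Salo [14] showed that $c\equiv1$ is distinguished from all other smooth coefficients. The results of [15, 16] use several waves. For a potential and a constant speed, Stefanov [20] proved uniqueness near generic potentials and for generic pairs, and the preprint [19] announces uniqueness with one plane wave. Neither covers an unknown speed.

Our argument is as follows. A perturbation of $c$ concentrated at a boundary point acts as a secondary source. If another medium reproduces its effect on the data, then that medium must carry the same perturbation, because it is not allowed to change outside the domain. The two media then have the same travel times from that point, which is impossible for a suitably chosen point. This yields infinitely many independent directions in which nonuniqueness cannot persist. We borrow the straightening of the wave front from [10, 18], concentrating waves from [6], and travel time rigidity from [3, 13, 17].

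Section 2 states the CIP. Section 3 derives a system for the travel time and the wave. Section 4 introduces the functional and states the theorems, and Section 5 proves them.

## 2. Statement of the Inverse Problem

Let $\Omega\subset\mathbb R^3$ be an open cube and let $x_0\notin\overline\Omega$. Let $\mathcal X$ be the affine space of functions $c\in C^{13}(\mathbb R^3)$ equal to $1$ outside $\Omega$. For $c>0$ the forward problem is

$$cu_{tt}=\Delta u,\qquad u(x,0)=0,\quad u_t(x,0)=\delta(x-x_0).\tag{2.1}$$

Let $d_c$ be the distance in the metric $c\,dx^2$, and let $\tau=d_c(x_0,\cdot)$. Geodesics have unit speed. Fix numbers $S,T>0$ and a bounded domain $B\supset\overline\Omega$ with smooth strictly convex boundary and $x_0\notin\overline B$. A geodesic that leaves $\overline B$ never returns.

**Regularity Assumption.** *The class $\mathcal A$ consists of the positive $c\in\mathcal X$ such that:*

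- *(R1) the exponential map at $x_0$ embeds the closed ball of radius $T$;*
- *(R2) every geodesic starting in $\overline B$ is outside $\overline B$ at time $S/2$;*
- *(R3) $S+\max_{\overline B}\tau<T$.*

*The class $\mathcal A_s$ consists of those $c\in\mathcal A$ that have no conjugate points in $\overline B$.*

**Remark 2.1.** Condition (R1) follows from the Regularity Assumption of [10]. Conditions (R2) and (R3) hold for any nontrapping $c$ when $S$, and then $T$, are large. For $c\in\mathcal A_s$ the metric on $\overline B$ is *simple*: two points are joined by exactly one geodesic, which is minimizing, and $d_c$ is differentiable off the diagonal. Both classes are open in $\mathcal X$.

**Coefficient Inverse Problem (CIP).** *Determine $c$ from*

$$f_0=u|_{\partial\Omega\times(0,T)}.\tag{2.2}$$

**Definition 2.1.** *A set $\mathcal E\subset\mathcal X$ has infinite codimension if, for every $k$, it is covered by countably many closed sets $E_j$ with the following property. There is a finite dimensional space $\mathcal V_j\subset C_c^\infty(\Omega)$ such that $E_j\cap(c+\mathcal V_j)$ has Hausdorff dimension at most $\dim\mathcal V_j-k$ for every $c\in\mathcal X$.*

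Taking $k=1$ shows that, for each $13\le m\le\infty$, such a set meets $\mathcal X\cap C^m$ in a set that is meager, and also shy in the sense of [7].

## 3. A System of Coupled Quasilinear Equations

### 3.1. The function $v(x,s)$

For functions $\sigma(x)$ and $W(x,s)$, put

$$\mathcal T_\sigma W=2\nabla\sigma\cdot\nabla W+W\Delta\sigma,\qquad L_\sigma W=\Delta W-\mathcal T_\sigma W_s.\tag{3.1}$$

Given $c$, we identify functions of $(x,s)$ with functions of $(x,t)$ by $t=s+\tau(x)$. Then $\partial_s=\partial_t$ and $L_\tau=-\Box$, where $\Box=c\partial_t^2-\Delta$. The derivatives in (3.1) are always taken at fixed $s$.

The next lemma is the progressive wave expansion [18], in the form we need. Here $H$ is the Heaviside function.

**Lemma 3.1.** *For $c\in\mathcal A$ and $t\le T$,*

$$u=A(x)\delta(t-\tau)+H(t-\tau)\,r(x,t-\tau),\qquad A>0.\tag{3.2}$$

*Away from $x_0$, the functions $\tau\in C^{13}$, $A\in C^{11}$, $r(\cdot,0)\in C^9$ and $r,r_s\in C^1$ depend continuously on $c$.*

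**Proof.** The geodesic flow is $C^{12}$, and hence so are $\nabla\tau$ and the polar geodesic coordinates. Along the rays from $x_0$ solve

$$\mathcal T_\tau A=0,\qquad \mathcal T_\tau r_0=\Delta A,\qquad \mathcal T_\tau r_j=\Delta r_{j-1}\quad(j=1,2,3),$$

with $A=(4\pi|x-x_0|)^{-1}$ and $r_j=0$ near $x_0$. Then $A\in C^{11}$, $r_j\in C^{9-2j}$, and

$$u=A\delta(t-\tau)+\sum_{j=0}^3r_j\frac{(t-\tau)_+^j}{j!}+U,\qquad \Box U=\frac{(t-\tau)_+^3}{6}\Delta r_3.$$

The function $U$ has zero Cauchy data and vanishes for $t<\tau$. Energy estimates give $\partial_t^3U\in C_tH^1$ and $\partial_t^4U\in C_tL_2$. The equation then gives $U_{tt}\in C_tH^2$ and $U_t\in C_tH^3$. Hence $U,U_t\in C^1$. Each step is continuous in $c$. $\square$

Since (R1) is open, the lemma also holds slightly beyond $T$. Put $v=A+\int_0^sr\,ds'$. The pair $z_c=(\tau,v)$ satisfies

$$L_\tau v=0,\qquad \mathcal T_\tau v(\cdot,0)=0,\qquad c=|\nabla\tau|^2.\tag{3.3}$$

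Let $Q=B\times(0,S)$ and $\Sigma=B\setminus\overline\Omega$. Define

$$\mathcal D(c)=z_c|_\Sigma\in\mathcal Y:=H^2(\Sigma)\times H^1(\Sigma\times(0,S)).$$

The data (2.2) determine $\mathcal D(c)$. Indeed, integrate twice in $t$ the difference of two waves with the same data. The result is an $H^1$ solution of the free exterior Dirichlet problem with zero data, so it vanishes. The function $\tau$ is then read off from (3.2).

Let $T_0=S+\operatorname{dist}(x_0,B)=S+\min_{\overline B}\tau$. The same argument shows that

$$\mathcal D(c)=\mathcal D(\tilde c)\ \Longrightarrow\ u=\tilde u\ \text{ outside }\Omega\text{ for }t<T_0.\tag{3.4}$$

By (R2), $\tau+S/2<T_0$ on $\overline B$.

### 3.2. The system and its linearization

Fix $\chi\in C_c^\infty(B)$ equal to $1$ near $\overline\Omega$. For $z=(\tau,v)$, put

$$\mathcal N(z)=\big(\chi L_\tau v,\ \chi\mathcal T_\tau v(\cdot,0)\big)\in L_2(Q)\times L_2(B).\tag{3.5}$$

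Then $\mathcal N(z_c)=0$. Also $\mathcal N(z)-\mathcal N(z')=\mathcal L_{z,z'}(z-z')$, where for $z'=(\tau',v')$ and $\zeta=(\sigma,V)$

$$\mathcal L_{z,z'}\zeta=\Big(\chi\big[L_\tau V-\mathcal T_\sigma v'_s\big],\ \chi\big[\mathcal T_\tau V(\cdot,0)+\mathcal T_\sigma v'(\cdot,0)\big]\Big).\tag{3.6}$$

We use the norm

$$\|\zeta\|_*=\|\sigma\|_{H^2(B)}+\|V\|_{H^1(Q)}+\|\chi V(\cdot,0)\|_{H^1(B)}.$$

Let $G_t=\{(x,t'):\tau(x)<t'<t\}$ and $e(P,P')=cP_tP'_t+\nabla P\cdot\nabla P'$, with gradients at fixed $t$. Suppose that $P,P'\in H^1(G_{t_1})$ and $\Box P,\Box P'\in L_2$. Let $p,p'$ be their traces on the front $\{t=\tau\}$. For $t<t_1\le T$,

$$\int_{\tau<t}e(P,P')(x,t)\,dx=\int_{\tau<t}\nabla p\cdot\nabla p'\,dx+\int_{G_t}\big(\Box P\,P'_t+\Box P'\,P_t\big).\tag{3.7}$$

For $H^2$ functions this is Gauss' formula. The general case follows by a forward shift and mollification in $t$.

If $\sigma_n$ is bounded in $H^2$ and vanishes in a fixed neighborhood of $x_0$, and $P_n\rightharpoonup0$ in $H^1(G_t)$, then

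$$\int_{G_t}(\mathcal T_{\sigma_n}r)\,\partial_tP_n\to0.\tag{3.8}$$

To see this, integrate by parts in $t$. We have $r,r_s\in C^1$, while $P_n$ and its boundary trace tend to $0$ in $L_2$.

For $h$ supported in $\overline\Omega$, let $\sigma,\alpha,\alpha_1$ be the solutions, vanishing near $x_0$, of

$$2\nabla\tau\cdot\nabla\sigma=h,\qquad \mathcal T_\tau\alpha=-\mathcal T_\sigma A,\qquad \mathcal T_\tau\alpha_1=\Delta\alpha-\mathcal T_\sigma r(\cdot,0).\tag{3.9}$$

**Lemma 3.2.** *Let $c_n,c_n'\to c\in\mathcal A$ and $(c_n-c_n')/\kappa_n\to h$ in $C^{13}$. Put $(\sigma_n,V_n)=(z_{c_n}-z_{c_n'})/\kappa_n$ and $\alpha_n=V_n(\cdot,0)$. Then $\sigma_n\to\sigma$ in $C^5$ and $\alpha_n\to\alpha$ in $C^3$. Also $V_n\rightharpoonup V$ and $\partial_sV_n\rightharpoonup V_s$ in $H^1(G_T)$, where*

$$L_\tau V=\mathcal T_\sigma r,\quad V(\cdot,0)=\alpha;\qquad L_\tau V_s=\mathcal T_\sigma r_s,\quad V_s(\cdot,0)=\alpha_1.\tag{3.10}$$

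**Proof.** Subtract the eikonal and transport equations for $c_n$ and $c_n'$. This gives (3.9) with coefficients converging to those for $c$. Integration along characteristics gives convergence of $\sigma_n$, $\alpha_n$ and $\partial_sV_n(\cdot,0)$ in $C^5$, $C^3$ and $C^1$.

Next, $L_{\tau_n}V_n=\mathcal T_{\sigma_n}r_n'$ and $L_{\tau_n}\partial_sV_n=\mathcal T_{\sigma_n}\partial_sr_n'$. The singular terms at $x_0$ cancel in $V_n$. Thus (3.7) bounds $V_n$ and $\partial_sV_n$ in $H^1$. Weak limits satisfy (3.10), whose solution is unique by (3.7). $\square$

## 4. Strictly Convex Tikhonov-like Functional

### 4.1. The functional

Let $c^*$ be the true coefficient and $z^*=z_{c^*}$. Put $\mathcal H=H^6(B)\times H^6(Q)$. The a priori information consists of a compact set $\mathcal K\subset\mathcal A$ containing $c^*$ and a bound $\|z^*\|_{\mathcal H}\le R$. No smallness is imposed on $\mathcal K$ or $R$. Some such $R$ exists whenever $c^*\in C^\infty$.

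Let the measured data $g\in\mathcal Y$ satisfy $\|g-\mathcal D(c^*)\|_{\mathcal Y}\le\delta$. For $\beta\in(0,1)$, define

$$J_\beta(z)=\|\mathcal N(z)\|^2+\big\|z|_\Sigma-g\big\|_{\mathcal Y}^2+\beta\|z\|_{\mathcal H}^2.\tag{4.1}$$

Given $\eta>0$, fix finitely many coefficients in $\mathcal K$ whose data form an $\eta$-net in $\mathcal D(\mathcal K)$. Let $\bar c$ be one of them whose data are closest to $g$. We minimize $J_\beta$ on the closed convex set

$$\mathcal Z=\big\{z\in\mathcal H:\ \|z\|_{\mathcal H}\le R,\ \|z-z_{\bar c}\|_{L_2\times L_2}\le\sqrt\eta\,\big\}.\tag{4.2}$$

With $P_{\mathcal Z}$ the projection onto $\mathcal Z$ in $\mathcal H$, the gradient projection method is

$$z_n=(\tau_n,v_n)=P_{\mathcal Z}\big(z_{n-1}-\gamma J_\beta'(z_{n-1})\big),\qquad c_n=|\nabla\tau_n|^2.\tag{4.3}$$

### 4.2. Theorems

**Theorem 4.1** (global uniqueness). *There is a set $\mathcal E\subset\mathcal A_s$ of infinite codimension with the following property. If $c^*\in\mathcal A_s\setminus\mathcal E$, $c\in\mathcal A$ and $\mathcal D(c)=\mathcal D(c^*)$, then $c=c^*$. In particular, the data (2.2) determine $c^*$ within $\mathcal A$.*

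The set $\mathcal E$ is defined in Section 5.4. In the remaining theorems $c^*\in\mathcal A_s\setminus\mathcal E$.

**Theorem 4.2** (Lipschitz stability). *For every compact $\mathcal K\subset\mathcal A$ there is $C=C(c^*,\mathcal K)$ such that*

$$\|c-c^*\|_{H^1(\Omega)}+\|z_c-z^*\|_*\le C\|\mathcal D(c)-\mathcal D(c^*)\|_{\mathcal Y},\qquad c\in\mathcal K.\tag{4.4}$$

**Theorem 4.3** (strict convexity). *There are $\eta_0,C_1>0$, depending on $c^*,\mathcal K,R$, such that the following holds whenever $\delta\le\eta\le\eta_0$. The set $\mathcal Z$ contains $z^*$, and for all $z,z+\zeta\in\mathcal Z$,*

$$J_\beta(z+\zeta)-J_\beta(z)-J_\beta'(z)\zeta\ge C_1\|\zeta\|_*^2+\beta\|\zeta\|_{\mathcal H}^2.\tag{4.5}$$

**Theorem 4.4** (error estimate and convergence). *Under the conditions of Theorem 4.3, $J_\beta$ has a unique minimizer on $\mathcal Z$. For every sufficiently small $\gamma>0$ there is $q\in(0,1)$ such that, for every starting point $z_0\in\mathcal Z$,*

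$$\|c_n-c^*\|_{H^1(\Omega)}\le C_2\big(\delta+\sqrt\beta+q^n\big),\qquad C_2=C_2(c^*,\mathcal K,R).\tag{4.6}$$

*For $\beta=\delta^2$ the error is $O(\delta+q^n)$.*

**Remarks 4.1.**

1. Uniqueness for *every* regular coefficient remains open. Apart from excluding $\mathcal E$, we need the nontrapping condition, a simple metric for $c^*$, and a large enough $T$. These are not assumed in [10].
2. In [10] the truncated functional is convex on a set of arbitrary size. Our functional has no Carleman weight, and it is convex on the set selected by the search. One net serves for all $\delta\le\eta$, but we give no effective bound on its size.
3. As in [10], the noise is measured on an extension of the transformed boundary data. Here the extension is to the exterior layer $\Sigma$.
4. Lemma 5.1 holds for all $c\in\mathcal A$. It gives local Lipschitz stability even at exceptional coefficients, once finitely many numbers are added to the data.

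## 5. Proofs

We use two known results.

**(F1) Defect measures** [2, 4, 5]. Let $P_n\rightharpoonup0$ in $H^1_{\rm loc}$ and $\Box P_n\to0$ in $L_{2,\rm loc}$. A microlocal defect measure of the first derivatives of $P_n$ is carried by the characteristic set and is invariant under the null bicharacteristic flow. For solutions of the homogeneous Cauchy problem, it is obtained by transporting the defect measures of the data. Coefficients of class $C^2$ suffice. The first assertion also holds for coefficients depending on $n$ and converging in $C^2$, because the extra commutator in its proof tends to zero by Calderón's estimate.

**(F2) The ray transform** [13, 17]. For a simple conformal metric, the $L_2$ norm of a function is bounded by a constant times the $H^1$ norm of its integrals over geodesics. By density, a nonzero $H^2$ function with compact support in $B$ has a nonzero integral over some geodesic.

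### 5.1. An a priori estimate

A *null element* at $c\in\mathcal A$ is a pair $\zeta\ne0$ with $\|\zeta\|_*<\infty$, $\zeta|_\Sigma=0$ and $\mathcal L_{z_c,z_c}\zeta=0$. In this subsection, closeness of pairs $z=(\tau,v)$ refers to the norm $\|\tau\|_{C^3(\overline B)}+\sum_{j\le2}\|\partial_s^jv\|_{C^1(\overline Q)}$. In this norm $z_c$ is continuous in $c$, by Lemma 3.1.

**Lemma 5.1.** *Let $c\in\mathcal A$. There are a constant $C$ and an $L_2$-continuous linear map $\Pi$ into some $\mathbb R^{N_0}$ such that, for all $z,z'$ close to $z_c$ and all $\zeta$ with $\|\zeta\|_*<\infty$,*

$$\|\zeta\|_*\le C\big(\|\mathcal L_{z,z'}\zeta\|+\|\zeta|_\Sigma\|_{\mathcal Y}+|\Pi\zeta|\big).\tag{5.1}$$

*If there is no null element at $c$, the last term can be omitted. Every null element $(\rho,Y)$ satisfies $\rho\in H^3(B)$, $Y_s\in H^1(Q)$ and $\nabla\tau\cdot\nabla\rho\not\equiv0$.*

**Proof.** *Step 1.* Take $\chi_1\in C_c^\infty(B)$ equal to $1$ on $\operatorname{supp}\chi$. Let $W\in H^1(Q)$ vanish for $x\notin\operatorname{supp}\chi_1$, and let $F=L_\tau W\in L_2$. Mollify in $s$, multiply by $W_s$ and by $\tau W_s$, and integrate over $B$. This gives

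$$\frac d{ds}\int|\nabla W|^2=-2\int FW_s,$$

$$\int|\nabla\tau|^2W_s^2=\frac12\frac d{ds}\int\tau|\nabla W|^2+\int W_s(\nabla\tau\cdot\nabla W+\tau F).$$

Hence, for every $s_0\in[0,S]$,

$$[W]:=\|W\|_{H^1(Q)}+\sup_s\|\nabla W(\cdot,s)\|_{L_2}\le C\big(\|\nabla W(\cdot,s_0)\|_{L_2}+\|F\|_{L_2}\big).\tag{5.2}$$

We claim that, for $\tau$ close to the travel time of $c$,

$$[W]\le C\big(\|L_\tau W\|_{L_2(Q)}+\|W\|_{L_2(Q)}\big).\tag{5.3}$$

Otherwise there are $\tau_n$ converging to that travel time, and $W_n$ with $[W_n]=1$ for which the right side tends to $0$. By (F1), a defect measure of $W_n$ is invariant along the lifted geodesics $(\gamma(t),t-\tau(\gamma(t)))$. Along them $0\le ds/dt\le2$. By (R2) and compactness, they leave $\overline B$ within a time $\ell<S/2$. So the measure vanishes for $0<s<S-2\ell$. Then (5.2), averaged over a compact interval of such $s_0$, gives $[W_n]\to0$, a contradiction.

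*Step 2.* Let $\zeta=(\sigma,V)$. Since $v'_s,v'_{ss}\in C^1$, the function $\chi\mathcal T_\sigma v_s'$ is bounded in $H^1(0,S;H^{-1}(B))$ by $C\|\sigma\|_{H^1}$. Solve $\Delta Z=\chi\mathcal T_\sigma v_s'$ with $Z\in H^1(0,S;H_0^1(B))$. For $W=\chi V-\chi_1Z$ we have

$$L_\tau W=\chi(L_\tau V-\mathcal T_\sigma v_s')+[L_\tau,\chi]V-\mathcal T_{\chi_1}Z+\mathcal T_\tau(\chi_1Z_s).$$

The commutator is of first order and is supported over $\Sigma$. So (5.3) bounds $\|V\|_{H^1}+\|\chi V(\cdot,0)\|_{H^1}$ by

$$C\big(\|\mathcal L_{z,z'}\zeta\|+\|\zeta|_\Sigma\|_{\mathcal Y}+\|\sigma\|_{H^1}+\|V\|_{L_2}\big).$$

Since $v'(\cdot,0)$ is bounded away from zero, the second component of (3.6) gives the same bound for $\chi\Delta\sigma$ in $L_2$, and hence for $\sigma$ in $H^2$. By compactness of the embeddings, $\|\sigma\|_{H^1}+\|V\|_{L_2}$ is at most an arbitrarily small multiple of $\|\zeta\|_*$ plus $C|\Pi\zeta|$, for a suitable $\Pi$ of finite rank. This proves (5.1).

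Suppose there is no null element. Consider a normalized sequence violating the estimate without $\Pi$, with $z,z'\to z_c$. Its weak limits are zero, so $\Pi\zeta\to0$. This contradicts (5.1).

*Step 3.* Let $(\rho,Y)$ be a null element. Apply (5.3) to the difference quotients of $Y$ in $s$; the slight decrease of $S$ is harmless. This gives $Y_s\in H^1(Q)$ and $Y_s(\cdot,0)\in H^1(B)$. At $s=0$, the equation $\Delta Y=\mathcal T_\tau Y_s+\mathcal T_\rho r$ then gives $Y(\cdot,0)\in H^2$. The equation $\mathcal T_\rho A=-\mathcal T_\tau Y(\cdot,0)$ gives $\rho\in H^3$.

If $\nabla\tau\cdot\nabla\rho\equiv0$, integration along rays gives $\rho=0$ and then $Y(\cdot,0)=0$. By (5.2), $Y=0$, which is excluded. $\square$

### 5.2. Concentrating waves

Fix $c\in\mathcal A$ and a point $y$ in an open face of $\Omega$, with outer normal $\nu$. Put $t_0=\tau(y)$ and $\omega=\nabla\tau(y)$, so that $|\omega|=1$. Let $\gamma_\theta$ be the geodesic with $\gamma_\theta(t_0)=y$ and $\dot\gamma_\theta(t_0)=\theta$. For real $a,b\in\dot H^1(\mathbb R^3)$, write

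$$\langle a,b\rangle=\int\nabla a\cdot\nabla b,\qquad b^\varepsilon(x)=\varepsilon^{-1/2}b\Big(\frac{x-y}\varepsilon\Big).$$

A family $p_\varepsilon$, bounded in $H^1$, has *profile* $a$ if $\varepsilon^{1/2}p_\varepsilon(y+\varepsilon X)\rightharpoonup a$ in $H^1_{\rm loc}$. Along a subsequence a profile in $\dot H^1$ always exists.

For $\xi\cdot\omega\ne0$, put

$$k(\xi)=-\frac{|\xi|^2}{2\xi\cdot\omega},\qquad\theta(\xi)=\omega-\frac{2(\xi\cdot\omega)\xi}{|\xi|^2},\qquad\Gamma=\{\xi:\theta(\xi)\cdot\nu>0\}.$$

Then $|\theta|=1$ and $\xi=k(\theta-\omega)$. The function

$$\Phi^0(X,t)=(2\pi)^{-3}\int e^{ik(\xi)(\theta(\xi)\cdot X-t)}\,\hat b(\xi)\,d\xi\tag{5.4}$$

is a free wave equal to $b$ on the plane $t=\omega\cdot X$. We have $d\xi=k^2(1-\omega\cdot\theta)\,dk\,d\theta$ and $|\xi|^2=2k^2(1-\omega\cdot\theta)$. So, by Plancherel's theorem, its energy in a set of directions $\Theta$ is $(2\pi)^{-3}\int_{\theta(\xi)\in\Theta}|\xi|^2|\hat b|^2d\xi$. The total energy is $\langle b,b\rangle$, and (5.4) extends by density to all $b\in\dot H^1$.

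Put $\Phi^0_\varepsilon=\varepsilon^{-1/2}\Phi^0((x-y)/\varepsilon,(t-t_0)/\varepsilon)$. Let $\Phi_\varepsilon[b]$ solve $\Box\Phi=0$ with the Cauchy data of $\Phi^0_\varepsilon$ at $t=t_0$. It tends weakly to zero in $H^1(G_T)$ as $\varepsilon\to0$.

**Lemma 5.2.** *As $\varepsilon\to0$, the following hold.*

*(a) The trace of $\Phi_\varepsilon[b]$ on the front differs from $b^\varepsilon$ by $o(1)$ in $H^1(\{\tau<T\})$.*

*(b) Both $e(\Phi_\varepsilon[a],\Phi_\varepsilon[b])$ and $2c\,\partial_t\Phi_\varepsilon[a]\,\partial_t\Phi_\varepsilon[b]$ converge weakly to the measure*

$$\varphi\mapsto(2\pi)^{-3}\iint\varphi\big(\gamma_{\theta(\xi)}(t),t\big)\,|\xi|^2\,\hat a\,\overline{\hat b}\;d\xi\,dt.\tag{5.5}$$

*(c) Let $\hat b\in C_c^\infty(\Gamma)$ and $t>t_0$. At time $t$, the energy of $\Phi_\varepsilon[b]-\Phi^0_\varepsilon$ in $\mathbb R^3$ and the energy of $\Phi_\varepsilon^0$ in $\Omega$ tend to zero.*

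**Proof.** (a) After rescaling, $\Phi_\varepsilon[b]$ has fixed Cauchy data and solves the wave equation with coefficient $c(y+\varepsilon X)\to1$. So it converges weakly to $\Phi^0$. The rescaled front converges to the plane $t=\omega\cdot X$, so the trace has profile $b$. By (3.7), the Dirichlet integral of the trace is at most the total energy, which tends to $\langle b,b\rangle$. Hence the convergence is strong.

(b) The defect measure of the data sits at $y$, with the distribution of directions computed above. Apply (F1) and polarize. On the characteristic set the two terms of $e$ contribute equally.

(c) On $\{X\cdot\nu\le0,\ t\ge0\}$ we have $|X-t\theta|\ge C^{-1}(|X|+t)$ for all directions occurring in (5.4). By nonstationary phase, $\Phi^0$ and its derivatives decay rapidly there. This gives the second assertion. Also $\Box(\Phi_\varepsilon[b]-\Phi_\varepsilon^0)=(1-c)\partial_t^2\Phi_\varepsilon^0$, where $1-c$ is supported in $\overline\Omega$ and $|1-c|\le C|x-y|$. The right side is therefore $O(\varepsilon)$ in $L_1((t_0,t);L_2)$, which gives the first assertion. $\square$

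For $\theta\neq\omega$, the curve $(\gamma_\theta(t),t)$ lies in $\{t>\tau\}$ when $t>t_0$ and in $\{t<\tau\}$ when $t<t_0$. In particular, (5.5) does not charge the front.

Let $P_\varepsilon$ be bounded in $H^1(G_{T_0})$, with $\Box P_\varepsilon$ bounded in $L_2$. Suppose its traces on the front are bounded in $H^1$ and have profile $a$. For $t_0<t<T_0$, (3.7) and part (a) give

$$\int_{\tau<t}e\big(P_\varepsilon,\Phi_\varepsilon[b]\big)\,dx=\langle a,b\rangle+\int_{G_t}\Box P_\varepsilon\,\partial_t\Phi_\varepsilon[b]+o(1).\tag{5.6}$$

All terms are bounded uniformly in $t$.

**Lemma 5.3.** *If $a\in\dot H^1$ vanishes for $X\cdot\nu>0$ and $\hat a=0$ on $\Gamma$, then $a=0$.*

**Proof.** For $\xi'\perp\nu$ and $\lambda\in\mathbb R$,

$$\theta(\xi'+\lambda\nu)\cdot\nu=\omega\cdot\nu-\frac{2\lambda(\xi'\cdot\omega+\lambda\,\omega\cdot\nu)}{|\xi'|^2+\lambda^2}.$$

This equals $\omega\cdot\nu$ at $\lambda=0$ and tends to $-\omega\cdot\nu$ at infinity. If $\omega\cdot\nu=0$, it changes sign whenever $\xi'\cdot\omega\ne0$. So almost every line parallel to $\nu$ contains an interval of $\Gamma$. On almost every such line $\widehat{\nabla a}$ belongs to a Hardy space, by the support condition. By the theorem of F. and M. Riesz, it vanishes on the whole line. $\square$

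### 5.3. Perturbations at the boundary

**Lemma 5.4.** *Let $\Psi$ be a finite dimensional subspace of $C_c^\infty(\{X\cdot\nu<0\})$. For $\psi\in\Psi$, put*

$$a=-\tfrac12A(y)\,\omega\cdot\nabla\Delta\psi,\qquad a'=-\tfrac14A(y)\,\Delta^2\psi.$$

*For small $\varepsilon$ there are injective linear maps $h_\varepsilon:\Psi\to C_c^\infty(\Omega)$ such that the solutions of (3.9), (3.10) with $h=h_\varepsilon(\psi)$ satisfy*

$$\|\sigma\|_{H^2}\le C,\qquad\|\sigma\|_{H^1}+\varepsilon\|\nabla\sigma\|_{L_\infty}+\varepsilon\|\Delta\sigma\|_{L_3}\to0,\tag{5.7}$$

$$\alpha-a^\varepsilon\to0,\qquad\varepsilon\alpha_1-(a')^\varepsilon\to0\quad\text{in }H^1(\{\tau<T\}),\tag{5.8}$$

$$V-\Phi_\varepsilon[a]\to0,\qquad\varepsilon V_s-\Phi_\varepsilon[a']\to0\quad\text{in }H^1(G_T).\tag{5.9}$$

*All of this is uniform for bounded $\psi$.*

**Proof.** Let $D=c^{-1}\nabla\tau\cdot\nabla$ be differentiation along the rays from $x_0$, and let $I$ be integration along them. In polar geodesic coordinates, $I$ commutes with derivatives on functions vanishing near $x_0$. So it is bounded in $H^j$ for $j\le3$. By the Cauchy–Schwarz inequality, its norm is $O(\varepsilon^{1/2})$ on functions supported within $O(\varepsilon)$ of $y$.

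Since $\mathcal T_\tau w=2cA\,D(w/A)$, equations (3.9) give

$$\alpha/A=IM\sigma,\qquad\alpha_1/A=I\big(N(\alpha/A)+M_0\sigma\big).$$

Here $M,N,M_0$ are second order operators. The principal parts of $M$ and $N$ are $-\Delta/(2c)$ and $\Delta/(2c)$. Commuting, we write $MD^2=D^2M+DM_1+M_2$ and $ND=DN+N_1$, where $M_1,M_2,N_1$ are again of second order. All coefficients are at least $C^8$.

Put $\phi=\varepsilon^{5/2}\psi((x-y)/\varepsilon)$, so that $\|\phi\|_{H^j}\le C\varepsilon^{4-j}$. First take $h=2cD^3\phi$. Then $\sigma=D^2\phi$, which satisfies (5.7), and

$$\alpha/A=DM\phi+M_1\phi+IM_2\phi,$$

$$\alpha_1/A=NM\phi+I(N_1M\phi+NM_1\phi+M_0\sigma)+INIM_2\phi.$$

In $H^1$, the last two terms are $O(\varepsilon)$ in the first line and $O(\varepsilon^{-1/2})$ in the second. Freezing the coefficients of the leading terms at $y$ gives (5.8).

Now, for a basis of $\Psi$, replace each $h$ by a function in $C_c^\infty(\Omega)$ within distance $\varepsilon$ in $C^5$. This preserves (5.7) and (5.8), and it defines $h_\varepsilon$. The map is injective for small $\varepsilon$, because $\psi\mapsto a$ is injective.

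By (3.7), $V$ and $\varepsilon V_s$ are bounded in $H^1(G_T)$. A weak limit of $V$ solves the homogeneous equation with zero trace, so $V\rightharpoonup0$. Apply (3.7) to each difference in (5.9). The trace terms tend to zero by (5.8) and Lemma 5.2(a). The source term tends to zero by (3.8) for the first difference. For the second it does so because $\varepsilon\mathcal T_\sigma r_s\to0$ in $L_2$. $\square$

### 5.4. Proof of Theorem 4.1

The following lemma is the conformal boundary rigidity theorem [3, 13]. We recall its short proof.

**Lemma 5.5.** *Let $c\in\mathcal A_s$ and $\tilde c\in\mathcal A$ be different. Then $d_c(y,x_*)\ne d_{\tilde c}(y,x_*)$ for some $y$ in an open face of $\Omega$ and some $x_*\in\Sigma$.*

**Proof.** Suppose not. By continuity, the distances agree on $\partial\Omega\times\overline\Sigma$. Splitting a minimizing curve at its first point on $\partial\Omega$ shows that they agree on $\partial B\times\partial B$.

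By the first variation formula, the minimizing geodesics of the two metrics between given points of $\partial B$ have the same initial vector. So chords with the same initial vector have the same length. Both metrics are nontrapping, and Santaló's formula shows that $B$ has the same volume in both.

The $\tilde c$-length of every $c$-chord is at least its $c$-length. With $dm=c^{3/2}dx$, Santaló's formula therefore gives

$$\int_B(\tilde c/c)^{1/2}dm\ge m(B)=\int_B(\tilde c/c)^{3/2}dm.$$

Equality must hold in Hölder's inequality, and so $\tilde c=c$. $\square$

An *exceptional pair* is a pair of one of two types:

- (I) $(c,\tilde c)\in\mathcal A_s\times\mathcal A$, with $c\ne\tilde c$ and $\mathcal D(c)=\mathcal D(\tilde c)$;
- (II) $(c,\zeta)$, with $c\in\mathcal A_s$ and $\zeta=(\rho,Y)$ a null element at $c$.

Coefficients carry the $C^{13}$ norm. Null elements carry the norm $\|\rho\|_{H^3}+\|Y\|_{H^1}+\|Y_s\|_{H^1}$. The pairs of each type then form a separable metric space. **We define $\mathcal E$ as the set of first components of all exceptional pairs.** It remains to prove that $\mathcal E$ has infinite codimension.

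Fix an exceptional pair $o$. In case (I), take $\Pi$ and $N_0$ from Lemma 5.1 at $\tilde c$, and let $\pi$ assign to a pair $(c',\tilde c')$ the vector $\Pi z_{\tilde c'}$. In case (II), take them at $c$, and let $\pi$ assign to $(c',\zeta')$ the vector $\Pi\zeta'$. In both cases $\pi$ is bounded near $o$.

**Lemma 5.6.** *For every $n_0\ge1$ there are a space $\mathcal V\subset C_c^\infty(\Omega)$ of dimension $n_0$, a neighborhood $\mathcal U$ of $o$ and a constant $C$ such that*

$$\|c'-c''\|_{C^{13}}\le C\big(\operatorname{dist}_{C^{13}}(c'-c'',\mathcal V)+|\pi(o')-\pi(o'')|\big)\tag{5.10}$$

*for all $o',o''\in\mathcal U$, with first components $c',c''$.*

**Proof.** In case (I), choose $y$ and $x_*$ by Lemma 5.5.

In case (II), put $f=2\nabla\tau\cdot\nabla\rho$. By Lemma 5.1 this is a nonzero $H^2$ function, hence continuous, and it is supported in $\overline\Omega$. By (F2) and continuity, we can choose $y$ in an open face so that

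$$\Lambda(\theta):=\int_{t_0}^\infty(f/c)(\gamma_\theta(t))\,dt\not\equiv0.\tag{5.11}$$

Take $\Psi$ of dimension $n_0$ in Lemma 5.4. Suppose that the assertion fails for $\mathcal V=h_\varepsilon(\Psi)$, for every small $\varepsilon$. Then for each $\varepsilon$ there are exceptional pairs $o_n,o_n'\to o$ and numbers $\kappa_n>0$ such that

$$\frac{c_n-c_n'}{\kappa_n}\to h_\varepsilon(\psi_\varepsilon),\qquad\|\psi_\varepsilon\|=1,\qquad\frac{\pi(o_n)-\pi(o_n')}{\kappa_n}\to0.\tag{5.12}$$

We first let $n\to\infty$. We then let $\varepsilon\to0$ along a sequence for which $\psi_\varepsilon\to\psi\ne0$. Let $a,a'$ correspond to $\psi$. They are nonzero and compactly supported, so $\hat a$ and $\hat a'$ are nonzero almost everywhere.

***Case (I).*** Tildes refer to the medium $\tilde c$. The quotients $(z_{\tilde c_n}-z_{\tilde c_n'})/\kappa_n$ agree over $\Sigma$ with the quotients $(\sigma_n,V_n)$ of Lemma 3.2. By (5.1) and (5.12) they are bounded. A weak limit $\tilde\zeta=(\tilde\sigma,\tilde V)$ satisfies

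$$\mathcal L_{z_{\tilde c},z_{\tilde c}}\tilde\zeta=0,\qquad\Pi\tilde\zeta=0,\qquad\tilde\zeta=(\sigma,V)\ \text{ over }\Sigma.$$

By (5.1) and Lemma 5.4, $\|\tilde\zeta\|_*$ is bounded uniformly in $\varepsilon$.

Extend $\tilde\zeta$ by $(\sigma,V)$ outside $B$. By (3.4), $L_{\tilde\tau}\tilde V=\mathcal T_{\tilde\sigma}\tilde r$ in $\tilde G_{T_0}$, and the two media have the same $t_0$ and $\omega$. Pass to a subsequence along which $\tilde V(\cdot,0)$ has a profile $\tilde a$. Then $\tilde a-a$ vanishes for $X\cdot\nu>0$. By (5.6) and (3.8), for $t_0<t<T_0$,

$$\int_{\tau<t}e(V,\Phi_\varepsilon[b])\,dx\to\langle a,b\rangle,\qquad\int_{\tilde\tau<t}\tilde e(\tilde V,\tilde\Phi_\varepsilon[b])\,dx\to\langle\tilde a,b\rangle.\tag{5.13}$$

Let $\hat b\in C_c^\infty(\Gamma)$. By Lemma 5.2(c), both test waves can be replaced by $\Phi_\varepsilon^0$, and the integrals over $\Omega$ can be dropped. The remaining integrals are equal. So $\tilde a-a$ has zero Fourier transform on $\Gamma$, and Lemma 5.3 gives $\tilde a=a$.

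Put $t_*=t_0+d_{\tilde c}(y,x_*)<T_0$. Let $\theta_*$ be the initial direction of a minimizing $\tilde c$-geodesic from $y$ to $x_*$. Choose a ball $B_*\Subset\Sigma$ about $x_*$, an interval $K\Subset(t_0,T_0)$ about $t_*$ and a closed neighborhood $\Theta$ of $\theta_*$, so small that

$$d_c(y,x)\ne t-t_0\ \text{ on }\overline{B_*}\times\overline K,\qquad\tilde\gamma_\theta(t)\in B_*\ \text{ for }\theta\in\Theta,\ t\in\overline K.$$

Since $c$ is simple, $d_c(y,\gamma_\theta(t))=t-t_0$ whenever $t>t_0$ and $\gamma_\theta(t)\in\overline B$. Thus no $c$-ray from $(y,t_0)$ meets $\overline{B_*}\times\overline K$. By (5.9) and Lemma 5.2(b), the energy of $\tilde V=V$ in $B_*\times K$ tends to zero.

Take $\hat b=\mathbf 1_\Theta(\theta(\xi))\,\hat a$. This $b$ is real because $\theta(-\xi)=\theta(\xi)$, and $\langle a,b\rangle>0$. By Lemma 5.2(b), the energy of $\tilde\Phi_\varepsilon[b]$ outside $B_*$, integrated over $t\in K$, tends to zero. Integrating the second limit in (5.13) over $K$ gives $\langle a,b\rangle=0$, a contradiction.

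***Case (II).*** Divide $\kappa_n$ by $\varepsilon$, so that now $h=\varepsilon h_\varepsilon(\psi_\varepsilon)$. Write $W=V_s$ and $W_n=\partial_sV_n$. By Lemma 5.4, $W$ is bounded in $H^1(Q)$, and as $\varepsilon\to0$,

$$W-\Phi_\varepsilon[a']\to0\ \text{ in }H^1(G_T),\qquad\|\nabla\sigma\|_{L_\infty}+\|\Delta\sigma\|_{L_3}+\|\alpha\|_{H^1}\to0.\tag{5.14}$$

Let $(\rho_n,Y_n)$ and $(\rho_n',Y_n')$ be the null elements in $o_n$ and $o_n'$. Let $\dot\zeta_n$ be their difference divided by $\kappa_n$. Subtracting their equations gives

$$\mathcal L_{z_{c_n},z_{c_n'}}\dot\zeta_n=\big(\mathcal T_{\rho_n}W_n+\mathcal T_{\sigma_n}\partial_sY_n',\ \ -\mathcal T_{\rho_n}\alpha_n-\mathcal T_{\sigma_n}Y_n'(\cdot,0)\big).\tag{5.15}$$

The Sobolev embeddings give

$$\|\mathcal T_pw\|_{L_2(B)}\le C\big(\|\nabla p\|_{L_\infty}+\|\Delta p\|_{L_3}\big)\|w\|_{H^1(B)}\le C\|p\|_{H^3}\|w\|_{H^1(B)}.\tag{5.16}$$

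So the right side of (5.15) is bounded. By (5.1) and (5.12), a subsequence of $\dot\zeta_n$ has a weak limit $\dot\zeta=(\dot\rho,\dot Y)$. It vanishes over $\Sigma$, satisfies $\Pi\dot\zeta=0$, and solves the limit of (5.15). In particular,

$$L_\tau\dot Y=\mathcal T_{\dot\rho}r+\mathcal T_\rho W+\mathcal T_\sigma Y_s.$$

Applying (5.1), (5.14) and (5.16) to the limit equations bounds $\|\dot\zeta\|_*$ uniformly in $\varepsilon$.

Put $Z=\dot Y-\rho W$. Since $L_\tau(\rho W)=\rho L_\tau W+\mathcal T_\rho W-fW_s$, we obtain

$$L_\tau Z=fW_s+\mathcal T_{\dot\rho}r+\big(\mathcal T_\sigma Y_s-\rho\,\mathcal T_\sigma r_s\big).$$

The last bracket tends to zero in $L_2$, by (5.14) and (5.16). The function $Z$ and its trace on the front are bounded in $H^1$ and vanish outside $\Omega$. Along a subsequence the trace has a profile $a''$, which vanishes for $X\cdot\nu>0$.

Apply (5.6) to $Z$ and average over $t_0+S/2<t<T_0$. At these times all rays from $y$ have left $\overline B$, so the left side tends to zero by Lemma 5.2(b). The term $\mathcal T_{\dot\rho}r$ contributes nothing in the limit, by (3.8). The term $fW_s$ is evaluated by (5.14) and Lemma 5.2(b). Thus, for every $b$,

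$$\langle a'',b\rangle=\frac1{2(2\pi)^3}\int\Lambda(\theta(\xi))\,|\xi|^2\,\hat a'\,\overline{\hat b}\,d\xi.$$

This means that $\hat a''=\frac12\Lambda(\theta(\xi))\,\hat a'$. Rays with $\theta\cdot\nu>0$ never meet $\Omega$, so $\hat a''=0$ on $\Gamma$. By Lemma 5.3, $a''=0$. Hence $\Lambda\equiv0$, contradicting (5.11). $\square$

We now finish the proof of Theorem 4.1. Given $k\ge1$, apply Lemma 5.6 at each exceptional pair with $n_0=N_0+k$, taking $\mathcal U$ so small that $\pi$ is bounded on it. By separability, countably many of these neighborhoods cover all exceptional pairs.

For one such neighborhood, let $E$ be the closure in $\mathcal X$ of its set of first components. To each $c'\in E$ assign a limit point of the values of $\pi$ along a sequence of pairs whose first components tend to $c'$. Inequality (5.10) persists for these values. Therefore each slice $E\cap(c+\mathcal V)$ is a Lipschitz image of a subset of $\mathbb R^{N_0}$. Its Hausdorff dimension is at most $N_0=\dim\mathcal V-k$. $\square$

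### 5.5. Proof of Theorem 4.2

There is no null element at $c^*$. Hence (5.1) holds without $\Pi$. Applied to $\zeta=z_c-z^*$, it bounds $\|z_c-z^*\|_*$ by the right side of (4.4) for $c$ near $c^*$.

On the rest of $\mathcal K$, the distance $\|\mathcal D(c)-\mathcal D(c^*)\|_{\mathcal Y}$ has a positive lower bound, by compactness, Lemma 3.1 and Theorem 4.1. The norm $\|z_c-z^*\|_*$ is bounded there.

Finally, $c-c^*=\nabla(\tau+\tau^*)\cdot\nabla(\tau-\tau^*)$, so $\|c-c^*\|_{H^1(\Omega)}\le C\|z_c-z^*\|_*$. $\square$

### 5.6. Proofs of Theorems 4.3 and 4.4

By the choice of $\bar c$, we have $\|\mathcal D(\bar c)-\mathcal D(c^*)\|_{\mathcal Y}\le\eta+2\delta\le3\eta$. By (4.4), $\|z_{\bar c}-z^*\|_{L_2\times L_2}\le C\eta\le\sqrt\eta$ for small $\eta$. So $z^*\in\mathcal Z$. The embedding of $\mathcal H$ into $C^3(\overline B)\times C^3(\overline Q)$ is compact. Hence $\sup_{z\in\mathcal Z}\|z-z^*\|_{C^3}\to0$ as $\eta\to0$.

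Let $z=(\tau,v)$ and $\zeta=(\sigma,V)$, with $z,z+\zeta\in\mathcal Z$. Since $\mathcal N$ is quadratic, the left side of (4.5) equals

$$\|\mathcal L_{z+\zeta,z}\zeta\|^2+\|\zeta|_\Sigma\|_{\mathcal Y}^2+\beta\|\zeta\|_{\mathcal H}^2-2\int_Q\chi^2(L_\tau v)\,\mathcal T_\sigma V_s+2\int_B\chi^2\big(\mathcal T_\tau v(\cdot,0)\big)\,\mathcal T_\sigma V(\cdot,0).$$

By (5.1) without $\Pi$, the first two terms together are at least $2C_1\|\zeta\|_*^2$.

The operator $\mathcal T_\sigma$ is skew-symmetric. Moving it to the other factor bounds the two integrals by

$$C\big(\|L_\tau v\|_{C^1}+\|\mathcal T_\tau v(\cdot,0)\|_{C^1}\big)\|\sigma\|_{H^2}\|V\|_{H^1}.$$

The bracket vanishes at $z^*$, so it is small when $\eta$ is small. This proves (4.5) and Theorem 4.3.

The functional $J_\beta$ is a continuous polynomial on $\mathcal H$, so $J_\beta'$ is Lipschitz on $\mathcal Z$. By (4.5), $J_\beta'$ is also strongly monotone there. Hence, for small $\gamma$, the map in (4.3) is a contraction of $\mathcal Z$ with some factor $q<1$. Its fixed point is the unique minimizer $z_{\min}$, and $\|z_n-z_{\min}\|_{\mathcal H}\le2Rq^n$.

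Since $z^*\in\mathcal Z$, we have $J_\beta'(z_{\min})(z^*-z_{\min})\ge0$. So (4.5) gives

$$C_1\|z^*-z_{\min}\|_*^2\le J_\beta(z^*)\le\delta^2+\beta R^2.$$

Together with $\|c_n-c^*\|_{H^1(\Omega)}\le C\|z_n-z^*\|_*$, this proves (4.6). $\square$
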